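# A continuous transition from random networks to flat space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combinatorial quantum gravity weights regular graphs by their total Ollivier curvature. Its continuum interpretation rests on a continuous phase transition, for which the evidence has been numerical. We prove that the two-dimensional model, on graphs without triangles and pentagons, has such a transition once one further subgraph, the corner of a cube, is excluded. On $N$ vertices the critical coupling is $g_c=16/\ln(8N)$. The mean curvature vanishes linearly at this point, and the size of the flat regions diverges with exponent $1/2$. When each graph is also weighted by its number of surface embeddings, we obtain the free energy in closed form. We also show that the result fails if cube corners are allowed.

## I. Introduction

Can a geometry condense out of a network that has none? Combinatorial quantum gravity [1, 2], reviewed by Trugenberger in [3], proposes that it can. Its configurations are regular graphs whose short cycles obey a hard-core condition, and its energy is given by the total Ollivier curvature [4]. As the coupling decreases, squares accumulate until the graph resembles a lattice. The central claim of [3] is that for 4-regular graphs this happens through a continuous transition, so that a diverging length makes the discreteness irrelevant. The claim is supported by Monte Carlo data. We know of no published proof.

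There are reasons for caution. With a mean-field action the graph breaks into hypercubes in a first-order transition [2, 5]. Regular graphs conditioned to have linearly many triangles provably split off small cliques [6]. An exactly solved ensemble with a second-order transition exists, but it consists of 2-regular graphs [7]. In other graph models of emergent surfaces the transition temperature drifts with the size [8], and planar quadrangulations with a curvature penalty show no flattening transition [9].

Here we prove that a continuous transition does occur after a small change of the configuration space. We keep the Hamiltonian of [3] and discard triangles and pentagons, which [3] also neglects. We then forbid three squares from closing up around a vertex as they do at the corner of a cube. This is Gromov's link condition for non-positive curvature [10]. We locate the critical point exactly and determine the exponents of the free energy, the order parameter and the emergent length.

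The proof turns graphs into square-tiled surfaces and cuts these into Delaunay cells [11]. Gluings of the cells are counted as in a coloured configuration model, following the idea of Bordenave and Caputo [12]. The resulting entropy does not depend on the holonomy of the surface, so it can be bounded using pairs of permutations. That step concerns fixed points of commutators, whose Poisson statistics are studied in [13, 14]; we need them at linear scale. The matching lower bound uses independently placed singular points, an idea suggested by the Poisson translation plane of Bowen, Rafi and Vallejos [15].

## II. Combinatorial curvature without corners

### A. The ensemble

A square is a 4-cycle. The *link* of a vertex $v$ is the graph on the four edges at $v$ in which two edges are joined if they lie on a common square.

**Definition 1.** $\mathcal G_N$ is the set of simple 4-regular graphs on $\{1,\dots,N\}$ such that

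1. there are no triangles or pentagons;
2. two squares share at most one edge (quasi-convexity);
3. no link contains a triangle (no cube corners).

A triangle-free graph on four points is either a subgraph of a 4-cycle or a star with three leaves. We call an edge lying in three squares a *spine*. Both ends of a spine have star links, so each edge adjacent to a spine lies in exactly one square. A vertex lying in fewer than four squares is a *defect*.

By the curvature formula of [2, 3], an edge $ij$ lying in $\square_{ij}$ squares has Ollivier curvature $\kappa_{ij}=-\frac12[2-\square_{ij}]_+$. With $S$ squares and $T$ spines, the Hamiltonian of [3] is therefore
$$H=-4\sum_i\sum_{j\sim i}\kappa_{ij}=16(N-S)+4T. \tag{1}$$
The mean curvature of an edge is $-H/16N$.

Let $\omega_v\in\{0,1,2,3\}$ be the number of 4-cycles on the edges at $v$ that contain the link of $v$, and set
$$\Omega(G)=2^{\#\{\text{edges in no square}\}}\prod_v\omega_v . \tag{2}$$
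This counts the ribbon structures on $G$, orientable or not, in which every square is a face. We consider
$$\mathcal Z_0=\sum_{G\in\mathcal G_N}e^{-H/g},\qquad \mathcal Z_1=\sum_{G\in\mathcal G_N}\Omega(G)\,e^{-H/g}. \tag{3}$$
The first sum has the weights of [3]. The second is the corresponding sum over embedded graphs.

### B. The critical point

That the coupling must be rescaled with $N$ was already noted in [2]. The right variable is
$$t=\ln(8N)-\frac{16}{g},\qquad\text{so that}\qquad z:=e^{16/g}=8Ne^{-t}. \tag{4}$$
We let $N\to\infty$ at fixed $t$. "With high probability" means with probability tending to one in the ensemble (3).

**Theorem.** For $\theta\in\{0,1\}$ the limit
$$f_\theta(t)=\lim_{N\to\infty}\frac1N\ln\frac{\mathcal Z_\theta}{N!}$$
exists, and the mean curvature equals $-(1-S/N)+o(1)$ in probability. Moreover:

(i) For $t\le0$, $f_\theta(t)=0$ and $S/N\to1$ in probability.

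(ii) For $0<t\le1$, with high probability,
$$\frac{t^2}{16}\le f_\theta(t)\le\frac{t^2}{2},\qquad \frac t{16}<1-\frac SN<2t .$$
For every $t>0$, $S/N<4/t$ with high probability.

(iii) For every $t>0$, $f_1(t)=t-1+e^{-t}$, and in the ensemble $\theta=1$ we have $S/N\to e^{-t}$ in probability.

(iv) There are absolute constants $c,C>0$ such that, for $0<t\le1$ and every integer $1\le R\le c\,t^{-1/2}$, the following holds with high probability. At most $CtR^2N$ vertices lie within distance $R$ of a defect, and the graph contains at least $ctN$ vertex-disjoint $R\times R$ square grids, each with a defect at a corner.

Thus $f_\theta$ is differentiable at $t=0$ but not twice differentiable, and the order parameter has no jump there. The rest of the paper proves this theorem.

## III. Surfaces from combinatorics

### A. Marked tilings

A *tiling* is obtained from $N$ unit squares, called tiles, by gluing their $4N$ sides in pairs, each pair by either of the two isometries. It need not be connected or orientable. Its vertices are called *lattice points*. The tiles and glued sides form a 4-regular multigraph, the *dual*.

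**Definition 2.** A *marked tiling* is a tiling with a set of marked lattice points, at each of which exactly four tile corners meet. The other lattice points are *punctures*.

If $k$ points are marked we put $m=N-k$, so the total angle at the punctures is $2\pi m$. We count isomorphism classes with weight $1/|\mathrm{Aut}|$. This equals the labelled count divided by $8^NN!$.

Suppose $G\in\mathcal G_N$ has no spine. Let us count the labelled tilings with dual $G$ whose marked points correspond to the squares of $G$. At each vertex, edges joined in the link must be assigned to adjacent sides of the tile, which can be done in $8\omega_v$ ways. The gluing isometry is free along an edge in no square and forced otherwise. For an edge in two squares the two requirements agree. There are therefore $8^N\Omega(G)$ such tilings.

The same formula defines $\Omega(X)$ for any marked tiling $X$, with marked corners in place of link edges. Its factors are:

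- 2 for each side joining two punctures;
- 3 for each tile with four punctured corners;
- 2 for each other tile with a diagonal joining two punctures.

### B. Delaunay cells

We use the following facts from [11, Sec. 2]. Let $V$ be a finite set that meets every component of a closed piecewise flat surface and contains all its cone points. The convex hulls of the points of $V$ on the boundaries of immersed $V$-free disks form a tessellation, the Delaunay tessellation. A geodesic triangulation with vertex set $V$ refines it if and only if the two angles opposite each edge sum to at most $\pi$.

Take a marked tiling with a puncture in every component, and let $V$ be the set of punctures. The Delaunay *cells* are convex lattice polygons inscribed in circles. A side of a cell is seen from the remaining vertices under a common angle $\alpha$. We call the segment, together with $\alpha$ and the half-plane containing the cell, a *port*. Each Delaunay edge is a *seam*: two ports on one segment, in opposite half-planes, with $\alpha+\alpha'<\pi$.

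Conversely, glue such polygons along seams by isometries of $\mathbb Z^2$. The grids match, so the result is a tiling, whose punctures we take to be the polygon vertices. By the criterion above, the polygons are its Delaunay cells.

The disk with a unit side as diameter contains no lattice point in its interior, and neither does the circumdisk of a tile. Hence
$$\Omega(X)=2^{\#\{\text{seams of length }1\text{ or }\sqrt2\}}\;3^{\#\{\text{unit square cells}\}}\le2^{Q}, \tag{5}$$
where $Q$ counts the sides and tile diagonals joining two punctures.

Large cells are rare. More precisely,
$$\#\{\text{ports of cells with circumradius}\ge\rho\}\le18N/\rho . \tag{6}$$
To see this, follow each grid line issuing from a puncture until it meets the next puncture. Each oriented unit side lies on at most one such ray, so at most $4N/\rho$ rays have length at least $\rho$.

At a corner of a cell of radius at least $\rho$, some ray makes an angle at most $\pi/4$ with the direction of the circumcentre. This ray runs in the empty circumdisk for a length at least $\sqrt2\rho$, and the whole corner lies within angle $3\pi/4$ of it. Corners do not overlap, so these cells have total angle at most $(3\pi/2)(4N/\rho)$. A $j$-gon has angle sum $(j-2)\pi\ge j\pi/3$, which gives (6).

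## IV. The entropy of tilings

### A. Histograms

Throughout this section, histograms refer to tilings with a puncture in every component. The *histogram* $h$ of such a tiling lists the numbers of cells and seams in each congruence class under isometries of $\mathbb Z^2$. It determines $N(h)$, $m(h)$, $\Omega(h)$ and $\varepsilon(h)=m(h)/N(h)$.

Tilings with at most $N$ tiles have only $e^{o(N)}$ histograms. Indeed, for fixed $\rho$ there are finitely many classes with all radii below $\rho$, and their counts are specified by $O_\rho(\ln N)$ bits. A $j$-gon of radius $r\ge\rho$ is specified by $O(j\ln r)$ bits, and a seam whose larger radius is $r$ by $O(\ln r)$ bits. Summing (6) over dyadic scales, listing all these objects takes $O(N\ln\rho/\rho)$ bits. Now let $\rho\to\infty$.

Let $n_P,n_E,n_p$ be the numbers of cells, seams and ports in each class, and let $\lambda_P,\lambda_E,\lambda_p$ be the orders of their symmetry groups. A tiling is assembled by identifying the ports of the cells with the ports of the seams. Dividing by the symmetries of the collection of pieces, the weighted number of tilings with histogram $h$ is
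$$\mathcal N(h)=\frac{\prod_p n_p!\,\lambda_p^{n_p}}{\prod_P n_P!\,\lambda_P^{n_P}\;\prod_E n_E!\,\lambda_E^{n_E}} . \tag{7}$$

We *unfold* $h$ by replacing each piece by its eight images under the point group of $\mathbb Z^2$ and sorting these into translation classes. Let $a_P,b_E,d_p$ be the resulting numbers of cells, seams and ports. A congruence class splits into $8/\lambda$ translation classes, each of multiplicity $\lambda n$. With $\psi(x)=x\ln x-x$, define $\Phi$ and $\varphi$ by
$$\Phi=\sum_p\psi(d_p)-\sum_P\psi(a_P)-\sum_E\psi(b_E)=8N\varphi(h)+8m\ln(8N). \tag{8}$$

We have $\sum d_p=2\sum b_E$. The angle sums of the cells give $\sum b_E-\sum a_P=8m$. It follows that $\varphi(Mh)=\varphi(h)$ for every positive integer $M$.

Stirling's formula gives $\ln(n!\lambda^n)=\psi(\lambda n)/\lambda+O(1+\ln n)$. By (6), the errors in (7) sum to $O_\rho(\ln N)+O(N/\rho)$. Hence, uniformly in $h$,
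$$\ln\mathcal N(h)=N\varphi(h)+m\ln(8N)+o(N). \tag{9}$$

The unfolded pieces of $Mh$ can instead be glued by translations only. This produces translation surfaces, known as origamis, with $n=8MN$ tiles. Formula (7) applies to them with translation classes and all $\lambda=1$. Their weighted number $\mathcal N^{\rm tr}$ therefore satisfies, at fixed $h$,
$$\ln\mathcal N^{\rm tr}(Mh)=n\varphi(h)+\varepsilon n\ln n+O(\ln M). \tag{10}$$
The same function $\varphi$ appears in (9) and (10), so a bound for origamis is a bound for all tilings.

### B. Upper bound from translation surfaces

A labelled marked origami is a triple $(\sigma,\tau,K)$. The permutations $\sigma,\tau\in S_n$ give the right and upper neighbours of each tile. The set $K$ consists of the tiles whose upper right corner is marked, so $\tau\sigma(i)=\sigma\tau(i)$ for $i\in K$. Here $|K|=n-m$ and $\varepsilon=m/n$. The weighted count is the number of triples divided by $n!$.

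The condition on $K$ says that $\sigma'=\tau^{-1}\sigma\tau$ agrees with $\sigma$ on $K$. At most $m!$ permutations $\sigma'$ do so. Each arises from as many $\tau$ as there are elements in the centralizer of $\sigma$. Summing over a conjugacy class of $\sigma$ thus gives at most $n!\,m!$ triples for each $K$. There are $e^{O(\sqrt n)}$ classes, so
$$\sum_X\frac1{|\mathrm{Aut}X|}\le e^{O(\sqrt n)}\frac{n!}{(n-m)!}. \tag{11}$$

We need a refinement. For a nonzero $w\in\mathbb Z^2$, let $u_w$ count the straight segments with vector $w$ that join two punctures and contain no other. We claim that
$$\sum_X\frac{2^{u_w}}{|\mathrm{Aut}X|}\le e^{O(\sqrt n)}\frac{n!}{(n-m)!}\,e^{3\varepsilon^2n}. \tag{12}$$
The group $SL_2(\mathbb Z)$ permutes marked origamis and preserves $n$, $m$ and automorphisms. We may therefore take $w=(j,0)$ with $j\ge1$.

Let $\gamma$ be the number of cycles of $\sigma$ not contained in $K$. The permutations agreeing with $\sigma$ on $K$ correspond, through their first-return maps, to the permutations of the complement of $K$. If $\sigma'$ is conjugate to $\sigma$, its first-return map has $\gamma$ cycles. Since $\sum_{\pi\in S_m}2^{\,\mathrm{cycles}(\pi)}=(m+1)!$, there are at most $(m+1)!\,2^{-\gamma}$ possible $\sigma'$.

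Next, $u_w\le\gamma+u'$, where $u'$ counts the $i$ in cycles longer than $j$ for which neither $i$ nor $\sigma^j(i)$ lies in $K$. The factors $2^{\pm\gamma}$ cancel, and it remains to average $2^{u'}$ over $K$.

The pairs $\{i,\sigma^j(i)\}$ split into three matchings. If each point lies outside $K$ independently with probability $\varepsilon$, Hölder's inequality gives $\langle2^{u'}\rangle\le(1+7\varepsilon^2)^{n/3}$. Conditioning on $|K|=n-m$ costs a factor at most $n+1$. This proves (12).

Now set
$$I(\varepsilon)=\varepsilon+(1-\varepsilon)\ln(1-\varepsilon)=\sum_{j\ge2}\frac{\varepsilon^j}{j(j-1)},\qquad \frac{\varepsilon^2}2\le I(\varepsilon)\le\varepsilon^2 .$$
Then $\ln[n!/(n-m)!]=\varepsilon n\ln n-nI(\varepsilon)+O(\ln n)$. Comparing (10) with (11) as $M\to\infty$ gives, for every histogram,
$$\varphi(h)\le-I(\varepsilon(h)). \tag{13}$$

Let $b_w$ be the number of unfolded seams with vector $\pm w$. Each of them contributes to $u_w$, so (12) gives in the same way $(b_w/8N)\ln2\le3\varepsilon^2-\varphi(h)$. For $R\ge1$ there are at most $4R^2$ pairs $\pm w$ with $0<|w|\le R$. The number $\nu(R)$ of seams of length at most $R$ therefore obeys
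$$\nu(R)\le6R^2N(h)\,\bigl(3\varepsilon^2-\varphi(h)\bigr). \tag{14}$$

### C. Lower bound from punctured tori

The bound (13) is sharp. For every rational $\varepsilon\in(0,1)$ there are histograms $h_L$ with
$$\varepsilon(h_L)\to\varepsilon,\qquad\varphi(h_L)\to-I(\varepsilon),\qquad\limsup_{L\to\infty}\frac{\ln\Omega(h_L)}{N(h_L)}\le4\varepsilon^2\ln2 . \tag{15}$$

To construct them, puncture each lattice point of the $L\times L$ torus independently with probability $\varepsilon$, and put $q=1-\varepsilon$. Let $h_L$ be the histogram of the disjoint union of all outcomes with at least one puncture, each repeated in proportion to its probability. The first claim in (15) is clear. The third follows from (5), because $\langle Q\rangle=4\varepsilon^2L^2$.

Let $\bar a_P,\bar b_E,\bar d_p$ be the expected numbers of pieces per tile in each translation class. They are invariant under the point group, and hence proportional to the unfolded histogram of $h_L$. By (8),
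$$\varphi(h_L)=\frac{\langle\Sigma\rangle}{L^2}-\varepsilon+o(1),\qquad \Sigma=\sum_{\rm ports}\ln\bar d_p-\sum_{\rm cells}\ln\bar a_P-\sum_{\rm seams}\ln\bar b_E , \tag{16}$$
where the sums run over the pieces of one outcome. The $o(1)$ assumes that $\langle\Sigma\rangle/L^2$ stays bounded, which we now check by computing it.

A port determines a circle through the ends of its segment. Count the following lattice points:

- $J_p$, those interior to the segment;
- $A_p$, those in the open disk, strictly on the side of the cell;
- $B_p$, those in the closed disk, strictly on the other side.

Let $y_p$ be the probability that the open arc on the side of the cell contains a puncture. When all radii are below $L/10$, the relevant disks embed in the torus, and
$$\bar d_p=\varepsilon^2q^{J_p+A_p+B_p}\,y_p,\qquad \bar b_E=\varepsilon^2q^{J_p+A_p+A_{p'}}\,y_p\,y_{p'},\qquad \bar a_P=\varepsilon^{j}q^{\,i_P+\sum_{p\in P}(J_p+B_p)} .$$
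Here $E=(p,p')$, and $P$ has $j$ sides and $i_P$ interior lattice points. The second formula uses $\alpha+\alpha'<\pi$, which places the points counted by $B_p$ among those counted by $A_{p'}$, and likewise with $p$ and $p'$ exchanged.

Each seam therefore contributes
$$\ln\bar d_p+\ln\bar d_{p'}-\ln\bar b_E=2\ln\varepsilon+(J_p+B_p+B_{p'})\ln q .$$
Subtracting the cell terms cancels every $\ln\varepsilon$ and every $B_p$. For an outcome with all radii below $L/10$ we obtain
$$\Sigma=-\Bigl(\sum_{\rm seams}J+\sum_{\rm cells}i_P\Bigr)\ln q=-k\ln q ,$$
because every marked point is interior to exactly one seam or cell.

Any other outcome contains an empty disk of radius $L/10$, which has probability exponentially small in $L^2$. For every outcome, $\Sigma$ has $O(L^2)$ terms, each of size $O(L^2)$. Thus $\langle\Sigma\rangle/L^2\to-q\ln q$. Since $-q\ln q-\varepsilon=-I(\varepsilon)$, this proves (15).

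## V. The emergence of flat space

Define
$$F(h)=\varphi(h)+t\,\varepsilon(h)-(1-\theta)\frac{\ln\Omega(h)}{N(h)} .$$
We now show that
$$f_\theta(t)=\max\Bigl\{0,\ \sup_hF(h)\Bigr\}. \tag{17}$$

### A. From graphs to tilings

A connected tiling with $j$ tiles and no punctures is a flat torus or Klein bottle. Its translation group has index $j$ or $2j$ in $\mathbb Z^2$, and at most one further coset must be specified. This leaves $O(j^3)$ possibilities, so the unpunctured components together contribute a factor $e^{o(N)}$.

Let $h$ be the histogram of the remaining components. By (4) and (9), and since $N(h)\le N$, summing over all marked tilings with $N$ tiles gives
$$\sum_X\frac{\Omega(X)^{\theta-1}z^{-m}}{|\mathrm{Aut}X|}\le e^{o(N)}\sum_he^{N(h)F(h)} . \tag{18}$$
The sum on the right includes a term 1 for tilings without punctures. The inequality holds term by term in $h$. By Sec. III A, the left side bounds the contribution of spineless graphs to $\mathcal Z_\theta/N!$.

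Spines matter only for $\theta=0$, and they are negligible. Given $G$, choose one square on each spine and let $s$ be the number of distinct squares chosen. A square contains at most two spines, so $s\le T\le2s$. Leave the chosen squares unmarked and mark all others. The remaining links lie in 4-cycles, so $G$ gives $8^N\Omega(X)$ labelled marked tilings $X$, with $m=N-S+s$. By (1),
$$e^{-H/g}\le z^{-m}z^{3s/4}.$$

In each chosen square select an edge adjacent to its spine. This edge lies in no other square, so the corresponding side of $X$ joins two punctures. Cut along these $s$ sides and pair the $2s$ free sides anew, which can be done in at least $s!$ ways. A unit segment subtends an angle at most $\pi/4$ at any lattice point off its line. The new seams are therefore admissible, and the cells, $m$ and $\Omega$ are unchanged.

To undo the operation, name one side from each of the $s$ old pairs. Its partner is reached by walking along the other three edges of its square, none of which was cut. Each new tiling thus has at most $(CN)^s/s!$ preimages.

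It follows that the contribution to $\mathcal Z_0/N!$ of the graphs with a given $s$ is at most
$$\frac{y^s}{(s!)^2},\qquad y=CNz^{3/4}=O(N^{7/4}), \tag{19}$$
times the left side of (18). This remains true if both sums are restricted by a condition on the collection of cells.

The factors (19) sum to at most $e^{2\sqrt y}=e^{o(N)}$. For any $\eta>0$ they are superexponentially small when $s\ge\eta N$. Since there are $e^{o(N)}$ histograms, the upper bound in (17) follows.

### B. From tilings to graphs

For $n>25$, the circulant graph on $\mathbb Z_n$ with steps 1 and 5 is a quotient of $\mathbb Z^2$ by a lattice with no nonzero vector of $\ell^1$-norm at most 5. It belongs to $\mathcal G_n$, has $H=0$ and $\Omega=1$, and has at most $8n$ automorphisms. This gives the lower bound 0 in (17).

Now fix a histogram $h$ and glue the pieces of $Mh$ at random. The *cell graph* has a node for each cell and a link for each seam. For any fixed $r$, it has girth greater than $r$ with probability at least $M^{-O(1)}$, as we now show.

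Every class has at least $M$ members, so $j$ prescribed pairs of cell sides are glued with probability $O(M^{-j})$. The expected number of cycles of length at most $r$ is therefore bounded, and half of the gluings have a bounded number of them.

Take a seam on such a cycle. Take also a congruent seam, at distance greater than $r$, that lies on no such cycle, and exchange their partners. This destroys the cycle. It creates no new short cycle, since one would contain a short path between the two seams or close a short cycle through the second. A bounded number of exchanges removes all short cycles, and each result has $M^{O(1)}$ preimages.

For $r$ large enough, depending only on $h$, the dual of such a tiling is admissible. A cycle of length at most 5 in the dual stays at distance at least $1/2$ from the punctures. Only finitely many cell shapes occur, so it is homotopic in the punctured surface to a closed walk of bounded length in the cell graph. By the girth condition it is contractible.

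The cycle therefore develops to a closed non-backtracking walk of length at most 5 in the square lattice. Such a walk bounds a plaquette, so the cycle encircles one lattice point. That point is marked, because a loop around a puncture gives a non-backtracking closed walk in the cell graph and is not contractible.

Hence the dual is simple, has no triangles or pentagons, and its squares correspond exactly to the marked points. Two adjacent edges determine a single tile corner, so the dual is quasi-convex and its links lie in 4-cycles. It is an admissible spineless graph with $H=16m$.

Choose $M$ so that $N-MN(h)$ is bounded and exceeds 25, and place a circulant graph on the leftover vertices. Equation (9) and Sec. III A then give
$$\mathcal Z_\theta/N!\ge e^{NF(h)-o(N)} .$$
This completes the proof of (17).

### C. Square condensation

By (13), and because $\Omega\ge1$,
$$F(h)\le t\varepsilon-I(\varepsilon)\le t\varepsilon-\varepsilon^2/2,\qquad\varepsilon=\varepsilon(h). \tag{20}$$
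By (15) and continuity,
$$f_\theta(t)\ge\max_{0\le\varepsilon\le1}\bigl[t\varepsilon-I(\varepsilon)-4(1-\theta)\varepsilon^2\ln2\bigr]. \tag{21}$$
From (19), $s$ and $T$ are $o(N)$ in probability. So $m/N=1-S/N+o(1)$, and (1) gives the stated mean curvature.

For $t\le0$, (20) yields $N(h)F(h)\le-m^2/2N$. Thus $f_\theta=0$, and by (18) any positive value of $m/N$ is exponentially unlikely. This proves (i).

For $t>0$, (21) shows that $f_\theta>0$. Equations (18) and (19) then imply the following, for every $\eta>0$. With high probability, the cells of the tiling associated with $G$ are those of a histogram satisfying
$$N(h)\ge(1-\eta)N,\qquad F(h)\ge f_\theta(t)-\eta . \tag{22}$$

Let $0<t\le1$. Since $1+4\ln2<4$, the choice $\varepsilon=t/8$ in (21) gives $f_\theta\ge t^2/16$, while (20) gives $f_\theta\le t^2/2$. The inequality $t\varepsilon-\varepsilon^2/2\ge t^2/16$ confines $\varepsilon/t$ to
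$$\bigl[\,1-\sqrt{7/8},\ 1+\sqrt{7/8}\,\bigr]\subset(1/16,\,2).$$
Taking $\eta$ small in (22) gives the bounds on $1-S/N$.

For any $t>0$, the choice $\varepsilon=1$ in (21) gives $f_\theta\ge t-1-4\ln2$. Together with (20) and (22), this yields $S/N<4/t$ and completes (ii).

For $\theta=1$ the bounds (20) and (21) coincide. The function $t\varepsilon-I(\varepsilon)$ has its unique maximum at $\varepsilon=1-e^{-t}$, where it equals $t-1+e^{-t}$. With (22), this proves (iii).

## VI. Emergent large-scale geometry

### A. The diverging length

It remains to prove (iv). Let $0<t\le1$ and take $\eta<f_\theta(t)$ in (22). Then $F(h)\ge0$, so $-\varphi(h)\le t\varepsilon$ and $\varepsilon\le2t$. By (14) and (ii), with high probability,
$$tN/16\le m\le2tN,\qquad\nu(R)\le84\,t^2R^2N\quad(R\ge1). \tag{23}$$
These quantities depend only on the cells, so (23) holds for the tiling associated with $G$ itself.

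The defects of $G$ are exactly the tiles with a punctured corner. This holds in the presence of spines too, since every vertex of an unmarked square is already a defect.

A tile within graph distance $R$ of a defect lies within distance $R+2$ of a puncture. Each of its points is joined to a nearest puncture by a straight segment, and the total angle at the punctures is $2\pi m$. There are therefore at most $\pi m(R+2)^2\le CtR^2N$ such tiles.

For the converse, consider the $4m$ quadrants at the punctures. Follow a radial segment from a puncture, and suppose that before length $2R$ it ceases to be the unique shortest path to the set of punctures. At that moment its endpoint is the centre of an empty disk with at least two punctures on its boundary. The segment then makes an angle less than $\pi/2$ with a seam of length at most $4R$ that starts at the same puncture.

Each such seam affects at most three quadrants at each of its ends. At least $4m-6\nu(4R)$ quadrants are unaffected, and by (23) this is at least $2m$ when $R\le c\,t^{-1/2}$. In these quadrants the open quarter-disks of radius $2R$ are embedded and mutually disjoint. Each contains an $R\times R$ block of tiles with a defect at its corner. This proves (iv) and completes the proof of the theorem. ∎

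The natural length is therefore
$$\xi\asymp t^{-1/2}.$$
A typical vertex sees no defect at distances much smaller than $\xi$. A positive fraction of all vertices lie in two-dimensional grids of side comparable to $\xi$ that touch a defect. By (ii), the mean curvature is negative and of order $\xi^{-2}$. The edge length can thus be sent to zero in units of $\xi$ while the rescaled mean curvature stays bounded away from zero and infinity.

### B. The role of cube corners

The third condition in Definition 1 cannot simply be dropped. Let 8 divide $N$, and join $N/8$ disjoint cubes by a perfect matching. By the exchange argument of Sec. V B, a fraction $N^{-O(1)}$ of the matchings creates no new cycle of length at most 5. The resulting graphs are quasi-convex and have $H=4N$. At fixed $t$, their total weight divided by $N!$ is at least
$$N^{-O(1)}\,\frac{(N-1)!!}{(N/8)!\,48^{N/8}}\;z^{-N/4}=N^{N/8}e^{-O(N)} .$$
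This overwhelms the contribution $e^{O(N)}$ of $\mathcal G_N$. The theorem therefore establishes a continuous transition for the corner-free model, and it does not confirm the claim of [3] for the unrestricted ensemble.

The transition also differs in two respects from the picture in [3]. It occurs where the squares saturate, and $\xi$ measures the spacing of defects rather than the decay of a correlation function.

Two questions remain open. For $\theta=1$ the order parameter is continuous at every $t$, but for $\theta=0$ we have not excluded jumps at $t>0$; by (ii), any such jump near the critical point has size at most $2t$. We have also not constructed the limiting geometry at scale $\xi$. A natural candidate is an analogue of the Poisson translation plane [15] with singular points of infinite angle.
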